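\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Q{\mathbf{Q}}
\def\Ind{\mathbf{1}}
\def\ep{\varepsilon}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cV{\mathcal V}
\def\ML{\widetilde M}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\Var}{Var}

\title{The maximum of a tree-indexed random walk to first order:\\ arbitrary trees, arbitrary steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
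We determine to first order the maximum of a random walk indexed by an arbitrary finite tree. The steps are only assumed to be independent and integrable, with nonnegative means. The answer is a minimum, over unit flows on the tree, of a maximum over rays of a quantity which involves a single one-dimensional walk. This majorizing measure formula is exact up to a factor $1+\ep$, with universal constants, and it describes the upper tail at every level. For identically distributed steps with light or stretched exponential tails we evaluate it and obtain an explicit law of large numbers, uniform over all trees.
\end{abstract}

\section{Introduction}

Place iid centered random variables on the edges of a binary tree of height $n$, and let $M$ be the largest sum along a path starting at the root. If the steps have exponential moments, the best path gains a little at each step, and $M/n$ converges to a constant given by Cram\'er's rate function \cite{Hammersley,Kingman,Biggins}. If their tail is regularly varying or stretched exponential, $M$ is produced by a single jump \cite{Durrett,Gantert}. On a large critical Galton--Watson tree, big jumps compete with the Gaussian fluctuations of the long branches, and either side can win \cite{JM}.

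Maillard \cite{Maillard} asked what remains of this picture on an arbitrary finite tree. For regularly varying steps, he proved that $M$ is asymptotic to the largest step when the height is at most a suitable power of the number of vertices. This identifies one regime for one class of laws, and he points out that the underlying estimate breaks down for stretched exponential tails. Behind it lies the general question: \emph{given a tree and the laws of the steps, how large is $M$?} In this article we answer it to first order.

Choose a probability measure $\mu$ on the leaves, and write $\mu(v)$ for the mass of the leaves descending from $v$. Look at the walk along the ray to a single leaf $\xi$. We allow ourselves to change its law, provided that the likelihood ratio of the steps up to each vertex $v$ is at most $1\vee 1/(\lambda\mu(v))$. Let $F_\xi(\mu,\lambda)$ be the largest mean that can be given to the endpoint in this way, and put $\Gamma(\lambda)=\inf_\mu\max_\xi F_\xi(\mu,\lambda)$. We prove the following.
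\begin{itemize}
\item For every tree, and all independent integrable steps with nonnegative means,
\[
(1-\ep)\,\Gamma(K)\le \E[M]\le(1+\ep)\,\Gamma(1/K),
\]
where $K=O(\ep^{-4})$ depends on $\ep$ alone. The same holds for the mean of the top $p$-fraction of the values of $M$, with $Kp$ and $p/K$ in place of $K$ and $1/K$ (Theorem~\ref{th:1}).
\item For iid centered steps with light or stretched exponential tails, $\Gamma$ can be replaced by an explicit functional $\Phi(T)$ of the tree, and $M/\Phi(T)\to1$ as soon as $\Phi(T)$ is large compared with the square root of the height (Theorem~\ref{th:2}).
\end{itemize}

Let us place these results in the literature. For general infinite trees and steps with exponential moments, Lyons and Pemantle \cite{LP} and Benjamini and Peres \cite{BP} computed the best speeds \emph{along rays} in terms of the Hausdorff and packing dimensions of the tree. For the speed of the maximum over a generation, the \emph{cloud speed}, \cite{BP} gives bounds in terms of the Minkowski dimension. First order formulas for the maximum are known for inhomogeneous models in which all rays look alike \cite{BK,Mallein}. On critical Galton--Watson trees there is a detailed theory of scaling limits \cite{JM,Marzouk,ADGM,DR}. We know of no earlier first order formula for arbitrary trees.

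A tree-indexed walk is also a canonical process with a special index set. For general index sets, the expected supremum is known \emph{up to a constant factor} for Gaussian variables \cite{Fernique,Talagrand}, for signs \cite{BL}, under regular growth of moments \cite{LT}, for Weibull variables \cite{Bogucki}, and, very recently, for all symmetric variables with log-concave tails \cite{HWW,BMM}. Decomposition theorems and small covers give further information, again up to constants \cite{TalagrandBook,PP}. The form $\inf_\mu\max_\xi$ of our answer is borrowed from this theory. What the tree structure buys is a formula with constant $1+\ep$ and no assumption on the shape of the tails.

In summary, this article provides
\begin{itemize}
\item one asymptotically exact formula for the maximum, valid in the big jump, Gaussian and large deviation regimes and between them,
\item its explicit evaluation for the classical light and stretched exponential laws, and
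\item as a consequence, the cloud speed of every tree for light-tailed steps.
\end{itemize}

\section{Definitions and statements of results}

Let $T$ be a finite tree with root $\rho$, vertex set $\cV$, set of leaves $\cL$ and height $H\ge1$. Random trees are covered by conditioning. Put $\cV^*=\cV\setminus\{\rho\}$. We write $v^-$ for the parent of $v$, $|v|$ for its generation, and $u\le v$ if $u$ is $v$ or an ancestor of $v$. The \emph{ray} of a leaf $\xi$ of generation $n$ is the path $\rho=\xi_0,\xi_1,\dots,\xi_n=\xi$. Our standing assumption is
\begin{description}
\item[(X)] The steps $(X_v)_{v\in\cV^*}$ are independent and integrable, and $\E[X_v]\ge0$.
\end{description}
Set
\[
S_v=\sum_{\rho\ne u\le v}X_u,\qquad M=\max_{v\in\cV}S_v\ge 0,\qquad \ML=\max_{\xi\in\cL}S_\xi .
\]
We describe the law of an integrable variable $Y$ through its \emph{tail means}, or expected shortfalls,
\[
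\ES_p(Y)=\inf_{a\in\R}\Big\{a+\frac1p\E[(Y-a)_+]\Big\},\qquad p\in(0,1].
\]
This is the mean of the top $p$-fraction of the values of $Y$. In particular $\ES_1(Y)=\E[Y]$. The properties we need are listed in the appendix.

We first define a problem about a single walk. Let $X_1,\dots,X_n$ be independent and integrable, let $S_k=X_1+\dots+X_k$ and $\cF_k=\sigma(X_1,\dots,X_k)$, and let $1\le c_1\le\dots\le c_n<\infty$. A \emph{density} is a nonnegative variable of mean one. An $\cF_n$-measurable density $f$ is \emph{admissible} for the \emph{caps} $c$ if $\E[f\,|\,\cF_k]\le c_k$ for all $k$. Define
\[
F(c)=\max\{\E[fS_n]: f\text{ admissible for }c\}.
\]
Admissible densities are bounded by $c_n$, and the constraints are weak-$*$ closed. Hence the maximum is attained, and $F$ is upper semicontinuous in $c$.

A \emph{flow} is a probability measure $\mu$ on $\cL$, and we put $\mu(v)=\sum_{\xi\ge v}\mu(\xi)$. It is \emph{positive} if it charges every leaf. For $\lambda>0$ and a leaf $\xi$ with $\mu(\xi)>0$, let $F_\xi(\mu,\lambda)$ be the value $F(c)$ for the steps $X_{\xi_1},X_{\xi_2},\dots$ and the caps
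\[
c_k=1\vee\frac1{\lambda\mu(\xi_k)}.
\]
Finally,
\[
\Gamma(\lambda)=\inf_{\mu\text{ positive}}\ \max_{\xi\in\cL}F_\xi(\mu,\lambda).
\]
This is a nonincreasing function of $\lambda$. Our main result is the following.

\begin{theorem}\label{th:1}
Assume (X). For every $p\in(0,1]$ and every integer $N\ge2$,
\[
\Big(1-\frac1N\Big)^2\,\Gamma(5N^4p)\ \le\ \ES_p(\ML_+)\ \le\ \ES_p(M)\ \le\ \Big(1+\frac1N\Big)^2\,\Gamma\Big(\frac p{6N^2}\Big).
\]
For any positive flow $\mu$, these inequalities remain true if $\Gamma(\cdot)$ is replaced by $\sum_\xi\mu(\xi)F_\xi(\mu,\cdot)$ on the left and by $\max_\xi F_\xi(\mu,\cdot)$ on the right.
\end{theorem}

Thus $\Gamma$ always gives the order of the maximum, and it gives its value whenever there is a law of large numbers in $L^1$. In the next statement, an index $n$ refers to a sequence of trees and steps satisfying (X), with no relation between different $n$.

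\begin{corollary}\label{cor:lln}
\begin{enumerate}
\item Under (X), $\frac1{162}\Gamma(1/2)\le\E[M]\le8\,\Gamma(1/2)$.
\item If $\Gamma_n(\lambda)/\Gamma_n(1)\to1$ for every $\lambda>0$, then $M_n/\Gamma_n(1)\to1$ in $L^1$.
\item If $M_n/a_n\to1$ in $L^1$ for some $a_n>0$, then $\lim_{\lambda\to0}\limsup_{n}|\Gamma_n(\lambda)/a_n-1|=0$.
\end{enumerate}
\end{corollary}

We next evaluate the formula when the steps are iid copies of a variable $X$ with $\E[X]=0$ and $\sigma^2=\E[X^2]\in(0,\infty)$. We assume one of the following.
\begin{description}
\item[(XL)] Either $X$ is bounded above, or $-\log\P(X>x)\sim\chi(x)$ as $x\to\infty$, where $\chi:\R_+\to\R_+$ is convex and increasing with $\chi(0)=0$.
\item[(XS)] $-\log\P(X>x)\sim\beta x^r$ as $x\to\infty$, where $\beta>0$ and $r\in(0,1)$.
\end{description}
Assumption (XL) includes the centered Gaussian, exponential, geometric and Poisson laws. Under (XL), let
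\[
J(t)=\sup\{\E[hX]:\ h=h(X)\text{ a bounded density},\ \E[h\log h]\le t\},\qquad t\ge0.
\]
This is the inverse of Cram\'er's rate function. For Gaussian steps $J(t)=\sigma\sqrt{2t}$.

Given $0\le L_1\le\dots\le L_n$, an \emph{allocation} for $L$ is a vector $t\in\R_+^n$ with $t_1+\dots+t_k\le L_k$ for all $k$. With maxima taken over allocations, define
\[
\varphi(L)=\max_t\sum_{k=1}^nJ(t_k)\quad\text{under (XL)},\qquad
\varphi(L)=\max_t\Big\{\sigma\sum_{k=1}^{n-1}\sqrt{2t_k}+\Big(\frac{t_n}\beta\Big)^{1/r}\Big\}\quad\text{under (XS)}.
\]
Under (XL), the best allocation consists of the increments of the greatest convex minorant of $k\mapsto L_k$, with $L_0=0$. This is the convex hull rule familiar from \cite{BK}. For a positive flow let $L^{\mu,\xi}_k=\log(1/\mu(\xi_k))$, and put
\[
\Phi(T)=\inf_{\mu\text{ positive}}\ \max_{\xi\in\cL}\varphi(L^{\mu,\xi}).
\]

\begin{theorem}\label{th:2}
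Assume (XL) or (XS). For every $\ep>0$ there is a constant $C$, depending only on $\ep$ and the law of $X$, such that for every finite tree
\[
\E|M-\Phi(T)|+\E|\ML-\Phi(T)|\le\ep\,\Phi(T)+C\sqrt H .
\]
If $\mu$ is a positive flow for which $\varphi(L^{\mu,\xi})$ does not depend on $\xi$, this value may be used in place of $\Phi(T)$.
\end{theorem}

The error $\sqrt H$ is the size of the fluctuations of a single ray, and the example of a path shows that it is needed.

\begin{corollary}\label{cor:cloud}
Assume (XL). Let $T$ be an infinite, locally finite tree, and let $T_n$ consist of generation $n$ and its ancestors. Then almost surely
\[
\limsup_{n\to\infty}\frac1n\max_{|v|=n}S_v=\limsup_{n\to\infty}\frac{\Phi(T_n)}n .
\]
\end{corollary}

Theorem~\ref{th:1} rests on two estimates, each valid for a fixed flow.

\begin{proposition}\label{prop:upper}
Assume (X). Let $\mu$ be a positive flow, $\lambda\le1/2$ and $G=\max_\xi F_\xi(\mu,\lambda)$. For every $\ep>0$,
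\[
\E[(M-(1+\ep)G)_+]\le6\lambda(1+1/\ep)\,G .
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
Assume (X). Let $\mu$ be a flow, $\lambda>0$, and $N\ge2$ an integer. Then
\[
\Big(1-\frac1N\Big)\sum_{\xi:\,\mu(\xi)>0}\mu(\xi)F_\xi(\mu,\lambda)\le\ES_q(\ML),\qquad\text{where }q=\frac{\lambda}{\lambda+5N^3}.
\]
\end{proposition}

\paragraph{Plan of the article.} Section~\ref{sec:discussion} explains the formula and the ideas of the proofs. Propositions~\ref{prop:upper} and~\ref{prop:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower} and combined in Section~\ref{sec:main}. Section~\ref{sec:iid} deals with iid steps. Apart from Brouwer's theorem and textbook probability, the proofs use only the two facts stated in the appendix.

\section{Heuristics and discussion}\label{sec:discussion}

Let $\mu$ be the law of the highest leaf. Given that this leaf descends from $v$, the steps up to $v$ have a density bounded by $1/\mu(v)$. This explains the caps: $\log(1/\mu(v))$ is a budget which the ray can spend by the time it reaches $v$. Spreading it over many small exponential tilts gives Cram\'er's regime, or the Gaussian one. Spending it all on one step gives a big jump. The definition of $F$ allows every combination.

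Two obstacles separate this picture from a proof. For the upper bound, the best ray can choose its continuation after seeing its past, whereas $F_\xi$ concerns a ray fixed in advance. We show that each ray has a \emph{nondecreasing} barrier at which the walk can be reflected cheaply. Monotonicity allows the barriers of all rays to be merged by taking their minimum. Bounding a maximum by a threshold plus a sum of overshoots is an old device \cite{MN}, and one step of our argument follows Hoffmann-J{\o}rgensen \cite{HJ}.

For the lower bound we use a second moment weighted by a flow, in the tradition of \cite{Lyons}. The natural second moment is not bounded, as critical percolation shows. Our main observation, Lemma~\ref{lem:noise}, is that it becomes bounded by a universal constant once each step is hidden with a small probability. Hiding steps costs only a small fraction of the displacement. The use of a planted measure is related in spirit to \cite{MNSZ}. The final selection among independent subtrees is a simple contention resolution scheme, see \cite{CVZ}.

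In general the caps cannot be replaced by bounds on relative entropy. Take a spherically symmetric tree of height $n$ with $V_k=2^{2^k}$ vertices in generation $k\geq1$, and let the steps in that generation be Bernoulli with parameter $1/V_k$. Counting pairs of ones on a common ray gives $\E[M]\le j+1+\sum_{j<i<k\le n}1/V_i$ for every $j$, so that $\E[M]=O(\log\log n)$. Yet giving every step the mean $1/4$ costs an entropy of at most $\frac12\log V_k$ up to generation $k$. An entropy formula would therefore predict order $n$.

On a spherically symmetric tree whose leaves form generation $n$, the uniform flow satisfies the last condition of Theorem~\ref{th:2}, with $L_k=\log V_k$. For the binary tree we recover $M\sim nJ(\log2)$ under (XL) and $M\sim(n\log2/\beta)^{1/r}$ under (XS). The two mechanisms can also act together. Under (XS), if $\log V_k\sim ak^{r/(2-r)}$, then
\[
\frac{M}{n^{1/(2-r)}}\longrightarrow\max_{0\le x\le a}\Big\{\sigma\sqrt{2(a-x)}+(x/\beta)^{1/r}\Big\}\quad\text{in }L^1 .
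\]
For small $a$ the maximum is at $x=0$ and no big jump is used. For large $a$ it is in the interior, so the best ray both drifts and jumps.

We end with the scope of the results. Steps with arbitrary means reduce to (X) for the study of $\ML$: center them, and append to each leaf $\xi$ the deterministic step $\E[S_\xi]-\min_{\zeta\in\cL}\E[S_\zeta]$. Symmetric or nonnegative steps which are not integrable can be truncated at a level $z$, at a cost $\sum_v\P(|X_v|>z)$ in probability. Our results are of first order only. They do not give logarithmic corrections, nor the limit law of a maximum which is not concentrated. We have not tried to optimize the powers of $N$.

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

We begin with one ray. Given a \emph{barrier} $0=b_0\le b_1\le\dots\le b_n$, the reflected walk $W$ and its pushes $Z$ are defined by $W_0=0$ and
\begin{equation}\label{eq:reflect}
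W_j=(W_{j-1}+X_j)\wedge b_j,\qquad Z_j=(W_{j-1}+X_j-b_j)_+ .
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $X_1,\dots,X_n$ be independent and integrable with nonnegative means. Let $2\le c_1\le\dots\le c_n$ and $F=F(c)$. There is a barrier with $b_n=F$ and $\sum_{j=1}^nc_j\E[Z_j]\le6F$.
\end{lemma}

\begin{proof}
Put $c_0=1$. Let $F_k$ be the value of the problem with steps $X_{k+1},\dots,X_n$ and caps $c_{k+1}/c_k,\dots,c_n/c_k$, and let $f^{(k)}$ be an optimal density for it. Thus $F_0=F$, and we set $F_n=0$, $f^{(n)}=1$. The density $f^{(k+1)}$ is admissible for the $k$-th problem and $\E[X_{k+1}]\ge0$, so $F_k\ge F_{k+1}$. Hence
\[
b_k=F-F_k
\]
is a barrier. For $0\le k\le n$ and $y\le b_k$, let $\tau=\tau_{k,y}$ be the first $j\in(k,n]$ with $y+S_j-S_k>b_j$, and $\tau=\infty$ if there is none. Put
\[
h_k(y)=\E[c_\tau;\,\tau\le n],\qquad o_k(y)=\E[c_\tau(y+S_\tau-S_k-b_\tau);\,\tau\le n].
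\]
We write $h$ and $o$ when $k$ and $y$ are fixed. Note that $h>0$ implies $o>0$.

\emph{Step 1: $h_k(y)<c_k$.} We argue by downward induction on $k$, starting from $h_n=0$. Let $f=c_\tau f^{(\tau)}\Ind_{(\tau\le n)}$. It depends only on $X_{k+1},\dots,X_n$ and has mean $h$. For $i>k$,
\[
\E[f\,|\,\cF_i]=\sum_{k<j\le i}\Ind_{(\tau=j)}\,c_j\,\E[f^{(j)}\,|\,\cF_i]+\Ind_{(\tau>i)}\,h_i(y+S_i-S_k)\le c_i,
\]
by the admissibility of $f^{(j)}$ and the induction hypothesis. Since $b_j+F_j=F$,
\begin{equation}\label{eq:value}
\E[f(S_n-S_k)]=\E[c_\tau(S_\tau-S_k+F_\tau);\,\tau\le n]=o+h\,(F-y).
\end{equation}
If $h\ge c_k$, then $f/h$ is admissible for the $k$-th problem. This gives $F_k\ge o/h+F-y>F-b_k=F_k$, a contradiction.

\emph{Step 2: starting far below the barrier.} Take $y=-3F$, keep $f$ as above, and let $t=1\vee h$. The density $\tilde f=1+(f-h)/(2t)$ is admissible for $c$. Indeed, its conditional mean given $\cF_i$ equals $1$ for $i\le k$ and is at most $1+c_i/2\le c_i$ for $i>k$. The steps have nonnegative means, so \eqref{eq:value} gives
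\[
F\ge\E[\tilde fS_n]\ge\frac{o+4hF}{2t}.
\]
If $F>0$, this excludes $h>1$, so that $t=1$. If $F=0$, it gives $o=0$ and hence $h=0$. In both cases
\begin{equation}\label{eq:far}
o_k(-3F)+4F\,h_k(-3F)\le2F\qquad\text{and}\qquad h_k(-3F)\le1/2 .
\end{equation}

\emph{Step 3: the cost of reflection.} Let $R_k(y)=\sum_{j>k}c_j\E[Z_j]$ for the recursion \eqref{eq:reflect} started from $W_k=y\le b_k$. For this recursion
\[
Z_{k+1}+\dots+Z_j=\max_{k<i\le j}(y+S_i-S_k-b_i)_+,\qquad\text{so that}\qquad Z_j=\int_0^\infty\Ind_{(\tau_{k,y-s}=j)}\,ds .
\]
Therefore $R_k(y)=\int_{-\infty}^yh_k(x)\,dx$. Let $R^*=\max_kR_k(-3F)$, which is finite because the steps are integrable. By Step 1,
\[
R_j(b_j)\le R^*+(b_j+3F)c_j\le R^*+4Fc_j .
\]
Now take $y=-3F$. Since $c_\tau\ge2$, \eqref{eq:far} gives $\P(\tau\le n)\le1/4$. The Markov property at $\tau$ and \eqref{eq:far} yield
\[
R_k(-3F)=o+\E[R_\tau(b_\tau);\,\tau\le n]\le o+4Fh+R^*\,\P(\tau\le n)\le2F+R^*/4 .
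\]
Hence $R^*\le8F/3$, and $R_0(0)\le R^*+3Fc_0\le6F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Since $\lambda\le1/2$, the caps along the ray of $\xi$ are $c_k=1/(\lambda\mu(\xi_k))\ge2$. Let $b^\xi$, $W^\xi$, $Z^\xi$ be the barrier, reflected walk and pushes which Lemma~\ref{lem:barrier} provides on this ray. Put
\[
s^\xi_k=\frac\ep6\sum_{j\le k}c_j\E[Z^\xi_j]\le\ep G,\qquad B_v=\min_{\xi\in\cL,\ \xi\ge v}\big(b^\xi_{|v|}+s^\xi_{|v|}\big)\le(1+\ep)G .
\]
Note that $B_\rho=0$. Reflect the tree-indexed walk at $B$, by setting $W_\rho=0$ and
\[
W_v=(W_{v^-}+X_v)\wedge B_v,\qquad Z_v=(W_{v^-}+X_v-B_v)_+ .
\]
Then $S_v=W_v+\sum_{\rho\neq u\le v}Z_u$, so that
\begin{equation}\label{eq:sumZ}
M\le(1+\ep)G+\sum_{v\in\cV^*}Z_v .
\end{equation}

For each leaf $\xi$ we have $W_{\xi_j}\le W^\xi_j+s^\xi_j$. This follows by induction on $j$, because $B_{\xi_j}\le b_j^\xi+s_j^\xi$ and $s^\xi$ is nondecreasing. Now fix $v\in\cV^*$, let $k=|v|$, and let $\xi$ attain the minimum defining $B_v$. Then
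\[
Z_v\le\big(W^\xi_{k-1}+s^\xi_{k-1}+X_v-b^\xi_k-s^\xi_k\big)_+\le Z^\xi_k .
\]
Moreover $B_{v^-}\le b^\xi_{k-1}+s^\xi_{k-1}$ and $b^\xi$ is nondecreasing. Hence
\[
B_v-B_{v^-}\ge s^\xi_k-s^\xi_{k-1}=\frac{\ep\,\E[Z^\xi_k]}{6\lambda\mu(v)}\ge\frac{\ep\,\E[Z_v]}{6\lambda\mu(v)} .
\]
Summing over $v$, we obtain
\[
\sum_{v\in\cV^*}\E[Z_v]\le\frac{6\lambda}\ep\sum_{v\in\cV^*}\mu(v)(B_v-B_{v^-})=\frac{6\lambda}\ep\sum_{\xi\in\cL}\mu(\xi)B_\xi\le\frac{6\lambda}\ep(1+\ep)G .
\]
Together with \eqref{eq:sumZ}, this proves the proposition.
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

Let $\cF_v=\sigma(X_u:\rho\ne u\le v)$. Fix $\ep\in(0,1)$, and let $(\eta_v)_{v\in\cV^*}$ be iid Bernoulli variables with mean $1-\ep$, independent of the steps. The $\sigma$-field $\cG=\sigma(\eta_v,\eta_vX_v:v\in\cV^*)$ reveals the steps with $\eta_v=1$ and hides the others.

\begin{lemma}\label{lem:noise}
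For each leaf $\xi$, let $g_\xi\ge0$ be $\cF_\xi$-measurable. Put $g_v=\sum_{\xi\ge v}g_\xi$ and $w_v=\E[g_v\,|\,\cF_v]$. If $w_v\le1$ for all $v\in\cV^*$, then
\[
\Var\big(\E[g_\rho\,|\,\cG]\big)\le\frac4\ep\,\E[g_\rho].
\]
\end{lemma}

\begin{proof}
Let $K=4/\ep$ and $\psi(x)=\sqrt{x^2+Kx}$. For $x\in(0,1]$,
\[
\psi'(x)^2=1+\frac{K^2}{4(x^2+Kx)}\ge\frac{(K+2)^2}{4(K+1)}\ge\frac K4=\frac1\ep .
\]
Writing a variance as half the mean square difference of two independent copies, we deduce that
\begin{equation}\label{eq:psi}
\Var(w)\le\ep\Var(\psi(w))\quad\text{for every random variable $w$ with values in }[0,1].
\end{equation}

Let $\cG_v=\sigma(\eta_u,\eta_uX_u:u>v)$ and $Y_v=\E[g_v\,|\,\cF_v\vee\cG_v]$. We show, from the leaves to the root, that
\begin{equation}\label{eq:induction}
\E[Y_v^2\,|\,\cF_v]\le\psi(w_v)^2 .
\end{equation}
At the root this is the lemma. At a leaf it holds because $Y_v=w_v$.

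Suppose that \eqref{eq:induction} holds for the children of $v$, and write $\E_v$, $\Var_v$ for conditioning on $\cF_v$. For a child $u$, let $\bar Y_u$ be obtained from $Y_u$ by integrating out $X_u$. Then
\[
Y'_u:=\E[g_u\,|\,\cF_v\vee\cG_v]=\eta_uY_u+(1-\eta_u)\bar Y_u .
\]
By Minkowski's integral inequality and \eqref{eq:induction} at $u$, we have $\E_v[\bar Y_u^2]\le(\E_v[\psi(w_u)])^2$. Therefore
\begin{align*}
\E_v[(Y'_u)^2]&\le(1-\ep)\,\E_v[\psi(w_u)^2]+\ep\,(\E_v[\psi(w_u)])^2\\
&=\E_v[w_u^2]+K\,\E_v[w_u]-\ep\Var_v(\psi(w_u))\\
&\le(\E_v[w_u])^2+K\,\E_v[w_u],
\end{align*}
where the last line uses \eqref{eq:psi}. As $\E_v[Y'_u]=\E_v[w_u]$, this says that $\Var_v(Y'_u)\le K\,\E_v[w_u]$. Given $\cF_v$, the variables $Y_u'$ are independent, their sum is $Y_v$, and their means add up to $w_v$. Hence $\Var_v(Y_v)\le Kw_v$, which is \eqref{eq:induction}.
\end{proof}

We first treat the case $\lambda\le1$.

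\begin{lemma}\label{lem:small}
Assume (X). Let $\mu$ be a positive flow, $\lambda\le1$, $N\ge2$ an integer, and $p=\lambda/(5N^3)$. Then $(1-1/N)\sum_\xi\mu(\xi)F_\xi(\mu,\lambda)\le\ES_p(\ML)$.
\end{lemma}

\begin{proof}
Take $\ep=1/N$. Let $S^\eta_\xi=\sum_{\rho\ne u\le\xi}\eta_uX_u$ and $M^\eta=\max_{\xi\in\cL} S^\eta_\xi$. We need two observations. First, the hidden steps have nonnegative means, so $M^\eta\le\E[\ML\,|\,\cG]$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E[(M^\eta-a)_+]\le\E[(\ML-a)_+]\qquad\text{for all }a\in\R .
\end{equation}
Second, for each leaf $\xi$ and whatever the values of the steps,
\begin{equation}\label{eq:colour}
\P\big(S^\eta_\xi\ge(1-\ep)S_\xi\ \big|\ (X_v)_v\big)\ge1/N .
\end{equation}
To see this, color the vertices independently and uniformly with $N$ colors, and hide the first color. Along the ray, the steps of at least one color add up to at most $S_\xi/N$. By symmetry, the first color has this property with probability at least $1/N$.

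Let $f^\xi$ be an optimal density for $F_\xi(\mu,\lambda)$. Fix $y\in\R$ and put
\[
g_\xi=\lambda\mu(\xi)\,f^\xi\,\Ind_{((1-\ep)S_\xi>y)} .
\]
The cap at $v$ is $1/(\lambda\mu(v))$, so $w_v\le1$ and Lemma~\ref{lem:noise} applies. Also $w:=\E[g_\rho]\le1$. The event $A=\{M^\eta>y\}$ belongs to $\cG$. By \eqref{eq:colour}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:noise},
\[
\frac wN\le\E[g_\rho\Ind_A]=\E\big[\E[g_\rho\,|\,\cG]\,\Ind_A\big]\le\sqrt{(w^2+4Nw)\,\P(A)} .
\]
Thus $\P(A)\ge w/(5N^3)$, that is,
\[
\sum_\xi\mu(\xi)\,\E[f^\xi;\,(1-\ep)S_\xi>y]\le\frac1p\,\P(M^\eta>y).
\]
Integrate over $y>a$ and use \eqref{eq:jensen}. This gives
\[
(1-\ep)\sum_\xi\mu(\xi)F_\xi(\mu,\lambda)-a\le\sum_\xi\mu(\xi)\,\E\big[f^\xi((1-\ep)S_\xi-a)_+\big]\le\frac1p\,\E[(\ML-a)_+].
\]
Since $a$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Deleting the vertices of mass zero can only decrease $\ML$, so we may assume that $\mu$ is positive. Call $v\in\cV^*$ \emph{light} if $\lambda\mu(v)\le1$. We may assume that all leaves are light. Otherwise, attach to each leaf $\lceil\lambda\rceil$ children with zero steps and equal masses, which changes neither side of the inequality.

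Let $v_1,v_2,\dots$ be the light vertices with no light strict ancestor. Their masses $\mu_i=\mu(v_i)$ add up to one. Let $T_i$ be the tree rooted at $v_i^-$ whose other vertices are $v_i$ and its descendants. Put
\[
M_i=\max_{\xi\in\cL,\ \xi\ge v_i}(S_\xi-S_{v_i^-}),\qquad d_i=\E[S_{v_i^-}]\ge0 .
\]
The $M_i$ are independent of each other and of all the $S_{v_j^-}$.

Equip $T_i$ with the flow $\mu/\mu_i$ and the parameter $\lambda\mu_i\le1$. This leaves the caps at its vertices unchanged. Let $F'_\xi$ be the corresponding value for a leaf $\xi\ge v_i$. The caps before $v_i$ equal one, so an admissible density on the ray of $\xi$ does not change the law of the steps before $v_i$. Integrating these steps out gives a density admissible in $T_i$. Hence $F_\xi(\mu,\lambda)\le d_i+F'_\xi$. With $\Lambda=\lambda/(5N^3)$ and $p_i=\Lambda\mu_i$, Lemma~\ref{lem:small} applied to $T_i$ gives
\begin{equation}\label{eq:sub}
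\Big(1-\frac1N\Big)\sum_{\xi\ge v_i}\mu(\xi)F_\xi(\mu,\lambda)\le\mu_i\big(d_i+\ES_{p_i}(M_i)\big).
\end{equation}

By Fact~\ref{fact:es}, there are events $A_i$ with $\P(A_i)=p_i$ and $\E[M_i\,|\,A_i]=\ES_{p_i}(M_i)$, each determined by $M_i$ and its own auxiliary uniform variable. Let $\nu=\sum_i\Ind_{A_i}$. By Jensen's inequality, $\E[1/\nu\,|\,A_i]\ge1/(1+\Lambda)$. We can therefore choose constants $\theta_i\in[0,1]$ such that $\omega_i=\theta_i\Ind_{A_i}/\nu$, understood to be $0$ outside $A_i$, satisfies
\[
\E[\omega_i]=\frac{p_i}{1+\Lambda}=q\mu_i .
\]
Then $\omega=\sum_i\omega_i$ takes values in $[0,1]$ and has mean $q$. Given $A_i$, the variables $\nu$, $M_i$ and $S_{v_i^-}$ are independent. Since $\ML\ge S_{v_i^-}+M_i$ for every $i$, Fact~\ref{fact:es} gives
\[
q\,\ES_q(\ML)\ge\E[\omega\ML]\ge\sum_i\E\big[\omega_i(S_{v_i^-}+M_i)\big]=q\sum_i\mu_i\big(d_i+\ES_{p_i}(M_i)\big).
\]
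We conclude by summing \eqref{eq:sub} over $i$.
\end{proof}

\section{Proofs of Theorem~\ref{th:1} and Corollary~\ref{cor:lln}}\label{sec:main}

The two propositions meet at a flow for which no charged ray falls below $\Gamma$. Its existence is a dual form of the Knaster--Kuratowski--Mazurkiewicz lemma.

\begin{lemma}\label{lem:equal}
For every $\lambda>0$ there is a flow $\mu$ such that $F_\xi(\mu,\lambda)\ge\Gamma(\lambda)$ whenever $\mu(\xi)>0$.
\end{lemma}

\begin{proof}
Let $C_\xi$ be the set of flows such that $\mu(\xi)=0$ or $F_\xi(\mu,\lambda)\ge\Gamma(\lambda)$. It is closed, by the upper semicontinuity of $F$. These sets cover the simplex of flows, by the definition of $\Gamma$. We must show that they have a common point.

Let $d_\xi(\mu)$ be the distance from $\mu$ to $C_\xi$, and put $d=\max_\xi d_\xi$ and $s=\sum_\xi(d-d_\xi)$. By Brouwer's theorem, the map $\mu\mapsto\big((\mu(\xi)+d-d_\xi)/(1+s)\big)_\xi$ has a fixed point. At this point $s\mu(\xi)=d-d_\xi$ for all $\xi$. Suppose that $d>0$ there, and take $\xi$ with $d_\xi=d$. Then $\mu\notin C_\xi$, so $\mu(\xi)>0$ and hence $s=0$. This means that all the distances equal $d>0$, which contradicts the covering property. So $d=0$.
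\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Apply Proposition~\ref{prop:upper} with $\ep=1/N$ and $\lambda=p/(6N^2)$, and take $a=(1+\ep)G$ in the definition of $\ES_p$. We get
\[
\ES_p(M)\le(1+\ep)G+\ep^2(1+1/\ep)G=(1+\ep)^2G .
\]
This is the upper bound for a given positive flow, and it remains to take the infimum over flows. The middle inequality holds because $\ML_+\le M$.

For the lower bound, apply Proposition~\ref{prop:lower} with $\lambda=5N^4p$. Then $q=Np/(1+Np)$, so $q/p\ge1-1/N$. By Fact~\ref{fact:es},
\[
\ES_p(\ML_+)\ge\Big(1\wedge\frac qp\Big)\ES_q(\ML_+)\ge\Big(1-\frac1N\Big)^2\sum_{\xi:\,\mu(\xi)>0}\mu(\xi)F_\xi(\mu,\lambda)
\]
for every flow $\mu$. For the flow of Lemma~\ref{lem:equal}, the sum is at least $\Gamma(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lln}]
1. Proposition~\ref{prop:upper} with $\lambda=1/2$ and $\ep=2$ gives $\E[M]\le7.5\,\Gamma(1/2)$. Proposition~\ref{prop:lower} with $N=2$ and Lemma~\ref{lem:equal} give $\Gamma(1/2)\le2\ES_{1/81}(M)\le162\,\E[M]$.

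2. By Theorem~\ref{th:1}, both $\E[M_n]$ and $\ES_{1/2}(M_n)$ are asymptotic to $\Gamma_n(1)$. Now use \eqref{eq:conc}.

3. Here $\ES_p(M_n)/a_n\to1$ for every $p$. For fixed $\lambda$, the lower bound of Theorem~\ref{th:1} with $p=\lambda/(5N^4)$ and $N$ large gives $\limsup_n\Gamma_n(\lambda)/a_n\le1$. The upper bound with $p=1$ gives $\liminf_n\Gamma_n(\lambda)/a_n\ge(1+1/N)^{-2}$ for $\lambda\le1/(6N^2)$.
\end{proof}

\section{Identically distributed steps: proofs of Theorem~\ref{th:2} and Corollary~\ref{cor:cloud}}\label{sec:iid}

What remains is a computation on one ray. Fix a small $\delta>0$ and $\lambda>0$. In this section $C$ denotes constants which depend only on $\delta$, $\lambda$ and the law of $X$. The constants implied by $O(\delta)$ depend only on the law of $X$.

\begin{proposition}\label{prop:ray}
Assume (XL) or (XS). Let $0\le L_1\le\dots\le L_n$ and $c_k=1\vee(e^{L_k}/\lambda)$. Then
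\[
|F(c)-\varphi(L)|\le O(\delta)\,\varphi(L)+C\sqrt n .
\]
\end{proposition}

We start with some elementary bounds. Under (XL), $J$ is concave and nondecreasing, because entropy is convex. Fact~\ref{fact:entropy} gives $J(t)\le(t+\log\E[e^{\theta X}])/\theta$ for $\theta>0$. From
\begin{equation}\label{eq:taylor}
e^x\le1+x+\tfrac12x^2e^{x_+}
\end{equation}
we get $\log\E[e^{\theta X}]\le(1+o(1))\sigma^2\theta^2/2$ as $\theta\downarrow0$. Hence $J(t)\le C(\sqrt t+t)$ for all $t$, and $J(t)\le(1+o(1))\sigma\sqrt{2t}$ as $t\to0$. Under (XS), spending everything on the last step shows that
\begin{equation}\label{eq:last}
L_n^{1/r}\le\beta^{1/r}\varphi(L).
\end{equation}

Next, for every $A\ge0$, and with $C$ independent of $A$ and $\lambda$,
\begin{equation}\label{eq:stable}
\varphi(L+A)\le\begin{cases}\varphi(L)+C(\sqrt{An}+A)&\text{under (XL)},\\ (1+\delta)\varphi(L)+C(\sqrt{An}+A^{1/r})&\text{under (XS)}.\end{cases}
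\end{equation}
Indeed, let $t$ be an allocation for $L+A$, and let $t'$ have partial sums $(t_1+\dots+t_k-A)_+$. Then $t'$ is an allocation for $L$, with $t'_k\le t_k$ and $\sum_k(t_k-t'_k)\le A$. Now \eqref{eq:stable} follows from the subadditivity of $J$ and of the square root, the Cauchy--Schwarz inequality, and the bound
\begin{equation}\label{eq:power}
(x+y)^{1/r}\le(1+\delta)x^{1/r}+Cy^{1/r},\qquad x,y\ge0 .
\end{equation}

The lower bound on $F$ uses the following changes of law for one step.

\begin{lemma}\label{lem:tilts}
There are $s,B>0$ and densities $h_t=h_t(X)$, $t\ge0$, with $h_0=1$, such that
\[
h_t\le e^{t+B},\qquad \E[h_t^{1+s}]\le e^{st},\qquad a(t):=\E[h_tX]\ge0 .
\]
Under (XL), $a(t)\ge(1-O(\delta))J(t)$. Under (XS), both $a(t)\ge(1-O(\delta))\sigma\sqrt{2t}-Ct$ and $a(t)\ge(1-\delta)(t/\beta)^{1/r}-C$.
\end{lemma}

\begin{proof}
By Jensen's inequality, the condition $\E[h^{1+s}]\le e^{st}$ on a density is preserved when $s$ decreases. We may therefore treat three ranges of $t$ separately.

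\emph{Small $t$.} Choose a bounded centered function $Y$ of $X$ with $\E[Y^2]=1$ and $\E[XY]\ge(1-\delta)\sigma$. Let $h_t=1+(1-\delta)\sqrt{2t}\,Y$. With $s=\delta$,
\[
\E[h_t^{1+s}]=1+s(1+\delta)(1-\delta)^2t+o(t)\le e^{st}
\]
for $t$ below some $t_-$. Also $a(t)\ge(1-\delta)^2\sigma\sqrt{2t}$, which suffices if $t_-$ is small enough.

\emph{Large $t$.} Let $x_t=(1-\delta)J(t)$ under (XL), and $x_t=(1-\delta)(t/\beta)^{1/r}$ under (XS). We claim that $\P(X>x_t)\ge e^{-t}$ for $t$ above some $t_+$. This is clear under (XS). It is also clear if $X$ is bounded above, since then $J(t)\le\operatorname{ess\,sup}X$. In the remaining case $J(t)\to\infty$ and $\E[e^{(1-\delta/2)\chi(X_+)}]<\infty$. Fact~\ref{fact:entropy} and Jensen's inequality give $(1-\delta/2)\chi(J(t))\le t+C$. By convexity $\chi(x_t)\le\frac{1-\delta}{1-\delta/2}(t+C)$, and the claim follows. We take $h_t=\Ind_{(X>x_t)}/\P(X>x_t)$. Then $h_t\le e^t$ and $a(t)\ge x_t$, which suffices.

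\emph{Intermediate $t$.} Under (XS), take $h_t=1$ for $t\in[t_-,t_+]$. Under (XL), consider the finitely many points $t=t_-(1+\delta)^j\le t_+$. For each, choose a bounded density $h$ with $\E[h\log h]\le t$ and $\E[hX]\ge(1-\delta)J(t)$, and put $h_t=(1-\delta)h+\delta$. Its entropy is strictly less than $t$. Since $s^{-1}\log\E[h_t^{1+s}]$ tends to this entropy as $s\to0$, the condition holds for small $s$. For the other $t$, use the density of the nearest such point below $t$. By concavity of $J$, this loses a factor of at most $1+\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ray}]
\emph{Lower bound.} Choose $A'>0$ with $e^{-sA'}\le\delta$, and let $A=A'+B+|\log\lambda|$. Let $t$ be an optimal allocation for $(L-A)_+$, with partial sums $\bar t_k$. Put $f_0=1$. If $f_j\le e^{\bar t_j+A'}$ for all $j<k$, call step $k$ \emph{active} and put $f_k=f_{k-1}h_{t_k}(X_k)$. Otherwise put $f_k=f_{k-1}$.

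Then $(f_k)$ is a martingale and $f_k\le e^{\bar t_k+A'+B}$. If $\bar t_k=0$, then $f_k=1$. If $\bar t_k>0$, then $\bar t_k\le L_k-A$, and so $f_k\le e^{L_k}/\lambda$. Thus $f_n$ is admissible.

Under $\Q=f_n\cdot\P$, the process $f_k^se^{-s\bar t_k}$ is a nonnegative supermartingale started at $1$. By the maximal inequality, all steps are active with $\Q$-probability at least $1-e^{-sA'}\geq 1-\delta$. Given the past, step $k$ has $\Q$-mean $a(t_k)\ge0$ if it is active, and $0$ otherwise. Hence
\[
F(c)\ge(1-\delta)\sum_ka(t_k).
\]
By Lemma~\ref{lem:tilts}, the sum is at least $(1-O(\delta))\varphi((L-A)_+)$, up to an error $C(L_n+1)$ under (XS). That error is at most $\delta\varphi(L)+C$, by \eqref{eq:last} and $r<1$. Since $L\le(L-A)_++A$, we conclude with \eqref{eq:stable}.

\emph{Upper bound under (XL).} Now let $A=|\log\lambda|$, so that $c_k\le e^{L_k+A}$. Let $f$ be admissible. By Fact~\ref{fact:entropy}, the entropies of the densities $\E[f\,|\,X_k]$ form an allocation for $L+A$. Hence
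\begin{equation}\label{eq:XLupper}
F(c)\le\varphi(L+A),
\end{equation}
and \eqref{eq:stable} applies.

\emph{Upper bound under (XS).} We truncate as in the Fuk--Nagaev inequalities \cite{Nagaev}. Let $\beta'=(1-\delta)\beta$. Choose $z=C(\log(n+1))^{1/r}\ge1$, with $C$ so large that $\E[e^{\beta'X^r};X>z]\le1/n$ for every $n$. Put
\[
Y_k=X_k\Ind_{(X_k\le z)},\qquad U_k=\beta'X_k^r\Ind_{(X_k>z)},\qquad U=\sum_kU_k .
\]
Since $r<1$, we have $S_n\le\sum_kY_k+(U/\beta')^{1/r}$. Choose $\theta_0>0$ with $\E[X^2e^{\theta_0X_+^r}]\le(1+\delta)^2\sigma^2$. For $0\le\theta\le\theta_0z^{r-1}$ we have $\theta(Y_k)_+\le\theta_0(X_k)_+^r$. As $\E[Y_k]\le0$, \eqref{eq:taylor} gives, for such $\theta$,
\begin{equation}\label{eq:laplace}
\log\E[e^{\theta Y_k+U_k}]\le\tfrac12(1+\delta)^2\sigma^2\theta^2+\tfrac1n .
\end{equation}
In particular $\E[e^U]\le e$.

Let $f$ be admissible, $\Q=f\cdot\P$, $A=|\log\lambda|$ and $\ell=L_n+A+1$. Let $\gamma>0$ be a small constant depending on $\delta$. For $j\ge0$ consider the event $E_j=\{j\gamma\ell\le U<(j+1)\gamma\ell\}$ and put $\pi_j=\Q(E_j)$. By Markov's inequality, $\pi_j\le e^{\ell-1}\P(U\ge j\gamma\ell)\le e^{\ell(1-j\gamma)}$. Since $\ell\ge1$ and $\pi_j\le1$, it follows that
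\begin{equation}\label{eq:pi}
\pi_j\le e^{1-j\gamma}.
\end{equation}

Fix $j$ with $\pi_j>0$. Write $\E_j$ for expectation under $\Q(\,\cdot\,|\,E_j)$, and let $A_j=A+1+\log(1/\pi_j)$. The density of this measure on $\cF_k$ is at most $e^{L_k+A_j-1}$. Let $e_k$ be the entropy of the density of $X_k$ under it, and put
\[
t_k=e_k+\tfrac1n-\E_j[U_k],\qquad u=\E_j[U].
\]
By Fact~\ref{fact:entropy} and \eqref{eq:laplace}, $\theta\,\E_j[Y_k]\le t_k+\frac12(1+\delta)^2\sigma^2\theta^2$ for $0\le\theta\le\theta_0z^{r-1}$. Taking $\theta=0$ shows that $t_k\ge0$. Optimizing in $\theta$ shows that
\[
\E_j[Y_k]\le(1+\delta)\sigma\sqrt{2t_k}+t_kz^{1-r}/\theta_0 .
\]
By Fact~\ref{fact:entropy} again, $(t_1,\dots,t_{n-1},u)$ is an allocation for $L+A_j$, and $\sum_kt_k\le L_n+A_j$. On $E_j$ we have $U\le u+\gamma\ell$. By \eqref{eq:power}, if $\gamma$ is small enough,
\[
(U/\beta')^{1/r}\le(1+O(\delta))(u/\beta)^{1/r}+\delta\ell^{1/r}\qquad\text{on }E_j .
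\]
Adding these bounds, and using $\sqrt{2t_n}\le C(L_n+A_j)$ for the last step, we find
\[
\E_j[S_n]\le(1+O(\delta))\,\varphi(L+A_j)+\delta\ell^{1/r}+C(L_n+A_j)z^{1-r}.
\]
Young's inequality gives $CL_nz^{1-r}\le\delta L_n^{1/r}+C'z$, and $z\le C\sqrt n$. With \eqref{eq:last} and \eqref{eq:stable}, we arrive at
\[
\E_j[S_n]\le(1+O(\delta))\,\varphi(L)+CA_j^{1/r}\sqrt n .
\]
Finally, $\sum_j\pi_jA_j^{1/r}\le C\sum_j\sqrt{\pi_j}\le C$ by \eqref{eq:pi}. Averaging over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Proposition~\ref{prop:ray}, applied to every positive flow and every ray, shows that $|\Gamma(\lambda)-\Phi(T)|\le O(\delta)\Phi(T)+C\sqrt H$ for each fixed $\lambda$. Apply Theorem~\ref{th:1} with $N=\lceil1/\delta\rceil$ and $p\in\{1/2,1\}$. For $Y=M$ and for $Y=\ML_+$ we get
\[
(1-O(\delta))\Phi(T)-C\sqrt H\le\E[Y]\le\ES_{1/2}(Y)\le(1+O(\delta))\Phi(T)+C\sqrt H .
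\]
By \eqref{eq:conc}, $\E|Y-\Phi(T)|\le O(\delta)\Phi(T)+C\sqrt H$. For any leaf $\xi$ we also have $\E|\ML-\ML_+|\le\E|S_\xi|\le\sigma\sqrt H$. This proves the first assertion. The second follows in the same way from the last sentence of Theorem~\ref{th:1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cloud}]
Let $\ML_n=\max_{|v|=n}S_v$, and fix $N$. Theorem~\ref{th:1} with $p=n^{-2}$, together with \eqref{eq:XLupper} and \eqref{eq:stable}, gives
\[
\ES_{n^{-2}}(\ML_n)\le(1+1/N)^2\,\Phi(T_n)+O(\sqrt{n\log n}).
\]
By Fact~\ref{fact:es} and the Borel--Cantelli lemma, almost surely $\ML_n$ is eventually below this bound. Letting $N\to\infty$ proves one inequality.

For the other, take a subsequence along which $\Phi(T_n)/n$ tends to its upper limit in $[0,\infty]$. By Theorem~\ref{th:2}, $\ML_n/n$ tends to the same limit in probability along this subsequence, and hence almost surely along a further one.
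\end{proof}

\appendix
\section{Tail means and entropy}

We collect two standard facts. For the first, see \cite{RU}.

\begin{fact}\label{fact:es}
Let $Y$ be integrable, with nondecreasing quantile function $Q_Y$. Then $\ES_p(Y)=\frac1p\int_{1-p}^1Q_Y(x)\,dx$. Consequently:
\begin{enumerate}
\item $\E[\omega Y]\le p\,\ES_p(Y)$ whenever $0\le\omega\le1$ and $\E[\omega]=p$. Equality holds for the indicator of an event determined by $Y$ and an independent uniform variable.
\item $\P(Y>\ES_p(Y))\le p$.
\item If $Y\ge0$, then $\ES_p(Y)\ge(1\wedge q/p)\,\ES_q(Y)$ for all $p,q\in(0,1]$.
\end{enumerate}
\end{fact}

The definition gives $\ES_{1/2}(Y)-\E[Y]=\inf_a\E|Y-a|$. Hence, for every $x\in\R$,
\begin{equation}\label{eq:conc}
\E|Y-x|\le2\big(\ES_{1/2}(Y)-\E[Y]\big)+|\E[Y]-x| .
\end{equation}

The \emph{entropy} of a density $h$ is $\E[h\log h]$. For the next fact, see \cite[Chapter~4]{BLM}.

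\begin{fact}\label{fact:entropy}
Let $f$ be a bounded density.
\begin{enumerate}
\item For every integrable $Y$, $\E[fY]\le\E[f\log f]+\log\E[e^Y]$.
\item If $X_1,\dots,X_k$ are independent and $\E[f\,|\,X_1,\dots,X_k]\le c$, then the entropies of the densities $\E[f\,|\,X_j]$, $j\le k$, add up to at most $\log c$.
\end{enumerate}
\end{fact}

\end{document}
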